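\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Up}{\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Uniqueness of Einstein--Weyl structures]{Uniqueness of Einstein--Weyl structures on compact conformal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

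\begin{abstract}
We extend Obata's uniqueness theorem for Einstein metrics to Einstein--Weyl geometry. On a compact connected Riemannian conformal manifold of dimension $n\geq3$ other than the standard sphere, all Einstein--Weyl connections have the same Gauduchon metric. Hence there are at most two of them, and their Lee forms differ by a sign. This follows from a local classification of conformally related metrics in which the Lee form of an Einstein--Weyl connection is dual to a Killing field. If one of the two Lee forms is not closed, the metrics are homothetic unless $n=4$. In dimension four the exceptions form three explicit one-parameter families, none of which occurs on a compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

Einstein--Weyl structures are the conformally invariant generalization of Einstein metrics. A \emph{Weyl connection} on a conformal manifold $(M,[g])$ is a torsion-free connection $D$ with $Dg=-2\om\otimes g$ for a 1-form $\om$, the \emph{Lee form} of $D$ with respect to $g$. We write $D=\na+\om$, where $\na$ is the Levi-Civita connection of $g$, and call $D$ \emph{closed} if $d\om=0$. The connection is \emph{Einstein--Weyl} if the symmetric part of its Ricci tensor is a multiple of $g$. See \cite{CP} for a survey. In this paper $M$ is connected, $n=\dim M\geq3$, and all metrics are smooth and positive definite.

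We ask to what extent the conformal class determines such a connection. In other words, we fix $g$ and look for all solutions of
\begin{equation}\label{EW}
\bigl(\na_{(a}\om_{b)}-\om_a\om_b-\Rho_{ab}\bigr)_0=0,
\end{equation}
where $\Rho$ is the Schouten tensor and $(\ )_0$ is the trace-free part. Exact solutions correspond to Einstein metrics, and for them the answer is classical. Brinkmann \cite{Br} described conformally related Einstein metrics locally. By Obata \cite{Ob}, a compact conformal manifold other than the standard sphere has at most one Einstein metric up to a constant factor.

The study of \eqref{EW} on a fixed conformal manifold goes back to Eastwood and Tod \cite{ET,ET3}. They found obstructions to solving it and showed that all solutions on a conformally flat manifold are closed. Recovering $\om$ from $[g]$ is difficult in general, and there can be several solutions, cf.\ the discussion in \cite{BFKN}. Calderbank \cite{Ca} observed that two solutions define a conformal submersion. Self-dual four-manifolds with several solutions are studied in \cite{Ma,Ca,AG}, and some of them have three. In the compact case, Gauduchon and Moroianu \cite{GM} determined the closed solutions on K-contact manifolds. As far as we know, the question has remained open for general compact manifolds.

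To state the answer, recall two facts about compact $M$. Every Weyl connection has a \emph{Gauduchon metric}: a metric in the conformal class, unique up to a constant factor, for which the Lee form is coclosed \cite{G1}. If the connection is Einstein--Weyl, this Lee form is dual to a Killing field \cite{Tod}, see also \cite{G2}. The first term of \eqref{EW} then vanishes, so $-\om$ is a solution as well. Our first theorem says that there are no others.

\begin{theorem}\label{main}
Let $(M,[g])$ be compact and not conformally equivalent to the standard sphere. Let $\na+\om$ be an Einstein--Weyl connection with Gauduchon metric $g$. Then $\na+\om$ and $\na-\om$ are the only Einstein--Weyl connections on $(M,[g])$. In particular, every conformal diffeomorphism of $M$ is an isometry of $g$ and preserves $\om$ up to sign.
\end{theorem}

So the number of Einstein--Weyl connections is $1$ if $[g]$ contains an Einstein metric, and it is $0$ or $2$ otherwise.

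The main step is a local counterpart of Brinkmann's theorem. On any manifold, we call a pair $(g,\om)$ a \emph{Killing gauge} if $\om$ solves \eqref{EW} and is dual to a Killing field of $g$.

\begin{theorem}\label{local}
Let $(g,\om)$ and $(\tilde g,\tilde\om)$ be Killing gauges in the same conformal class. Assume that $\om$ is not closed and that $\tilde g$ is not a constant multiple of $g$. Then $n=4$. Near each point of an open dense set, $g$ and $\tilde g$ have one of the following forms, up to constant factors. In {\rm(a)} and {\rm(b)},
$$
\hat g=Q^{-1}dz^2+h+Q\,\eta^2,
$$
where $h$ is a surface metric of constant Gauss curvature $K_h$ and $d\eta$ is twice its area form.
\begin{itemize}
\item[(a)] $g=\tau^{-1}\hat g$ and $\tilde g=(e^{-z}+ce^z)^{-2}\hat g$, where $|c|<1$, $\tau=\cosh2z+c$, $Q=\tau e^{-2z}$ and $K_h=2$.
\item[(b)] $g=\tau^{-1}\hat g$ and $\tilde g=\tilde\tau^{-1}\hat g$, where $c>0$, $\tau=\cosh(2z+c)$, $\tilde\tau=\cosh(2z-c)$, $Q=\tau\tilde\tau$ and $K_h=2\cosh2c$.
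\item[(c)] $g=e^{-u}\sqrt Y\,\hat g$ and $\tilde g=e^{u}\sqrt Y\,\hat g$, where $c>1$, $s=\sqrt{c^2-1}$, $Y=c-\cosh2u>0$, $A=c+s\cosh\theta$ and
$$
\hat g^{-1}=Y\partial_u^2+2A\,\partial_\theta^2+(A-e^{-2u})\partial_\phi^2+(A-e^{2u})\partial_\psi^2+2s\sinh\theta\,\partial_\phi\partial_\psi .
$$
\end{itemize}
All these pairs occur. In {\rm(a)} the metric $\tilde g$ is Einstein. In {\rm(b)} and {\rm(c)} the conformal class carries at least four non-closed Einstein--Weyl connections.
\end{theorem}

Thus Theorem \ref{main} fails without compactness. The individual metrics in (a) and (b) belong to the well-studied $U(2)$-invariant ansatz, see \cite{Ma,Bo}, and $U(2)$-invariant Einstein metrics with two further Einstein--Weyl connections appear in \cite{AG}. The point of Theorem \ref{local} is that the list is complete, with no assumption on the dimension, the Weyl tensor or additional symmetries.

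\vspace{1ex}

The paper is organized as follows. Section \ref{prelim} collects the basic equations. In Section \ref{symm} we prove that every conformal Killing field preserves a non-closed Killing gauge up to homothety. For this we view Killing gauges as points of an algebraic variety and show that $d\om$ has no poles along curves in this variety. It follows that the Killing fields of two gauges commute and preserve the conformal factor. In Section \ref{pairs} this reduces the problem to ordinary differential equations, which we solve by examining their complex singularities. Theorem \ref{main} is proved in Section \ref{compact}.

\section{Einstein--Weyl geometry}\label{prelim}

\subsection{Notation and conventions}
We use abstract indices, raised and lowered by $g$. Products of 1-forms written without indices are symmetric, and $(d\om)_{ab}=\na_a\om_b-\na_b\om_a$. The Schouten tensor is defined by $\Ric=(n-2)\Rho+(\tr\Rho)g$. The connection $D=\na+\om$ is
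$$
D_XY=\na_XY+\om(X)Y+\om(Y)X-g(X,Y)\om^\sharp .
$$
Its curvature, defined by $[D_a,D_b]v^c=R_{ab}{}^c{}_dv^d$, is
\begin{equation}\label{curv}
\begin{split}
R_{ab}{}^c{}_d&=W_{ab}{}^c{}_d+\delta_a^c\Rho^D_{bd}-\delta_b^c\Rho^D_{ad}+g_{bd}\Rho^D_{a}{}^c-g_{ad}\Rho^D_{b}{}^c+F_{ab}\delta^c_d,\\
\Rho^D_{ab}&=\Rho_{ab}-\na_a\om_b+\om_a\om_b-\tfrac12|\om|^2g_{ab}.
\end{split}
\end{equation}
Here $W$ is the Weyl tensor and $F=d\om$, cf.\ \cite{CP}. The Levi-Civita connection of $e^{2u}g$ is $\na+du$.

The product of two covectors has rank at most $2<n$. Hence, over any field of characteristic zero,
\begin{equation}\label{zerodiv}
(\alpha\gamma)_0=0\quad\Longrightarrow\quad\alpha=0\ \text{ or }\ \gamma=0 .
\end{equation}

\subsection{Killing gauges}\label{gauges}
Let $(g,\om)$ be a Killing gauge with Killing field $K=\om^\sharp$. By \eqref{EW}, $\Rho=\lambda g-\om^2$ for a function $\lambda$. Since $\na_K\om=-\frac12d|\om|^2$, the Bianchi identity $\na^b\Rho_{ab}=\na_a\tr\Rho$ gives the well-known first integral (cf.\ \cite{G2})
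\begin{equation}\label{lambda}
\Rho=\bigl(k+\tfrac12\beta|\om|^2\bigr)g-\om^2,\qquad \beta=\tfrac{3}{n-1},\quad k\in\R .
\end{equation}
In harmonic coordinates, \eqref{lambda} and $\na^*\na\om=\Ric(\om)$ form an analytic elliptic system for $(g,\om)$. So $g$ and $\om$ are real analytic, as for Einstein metrics \cite{DK}.

Let $\tau$ be a nowhere vanishing function and $L$ a 1-form dual to a conformal Killing field. Substitution shows that
\begin{equation}\label{alpha}
\alpha=\tau^{-1}\bigl(L-\tfrac12d\tau\bigr)
\end{equation}
solves \eqref{EW} if and only if
\begin{equation}\label{quadr}
\bigl(2\tau\na d\tau-(d\tau)^2+4\tau^2\Rho+4L^2\bigr)_0=0 .
\end{equation}
Any Killing gauge in $[g]$ can be written as $(\tau^{-1}g,\tau^{-1}L)$ with such $\tau$ and $L$. The Lee form of its connection with respect to $g$ is \eqref{alpha}, so \eqref{quadr} holds. The symmetrized trace-free derivative of \eqref{quadr} is $2\tau$ times the left-hand side of the linear equation
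\begin{equation}\label{third}
\bigl(\na_{(a}\na_b\na_{c)}\tau+4\Rho_{(ab}\na_{c)}\tau+2\tau\na_{(a}\Rho_{bc)}\bigr)_0=0 .
\end{equation}
(This reflects the known fact that Killing gauges are Gray metrics, see \cite{Je}.) Both \eqref{third} and the conformal Killing equation are of finite type \cite{BCEG}, and they have analytic coefficients. On a connected open set their solutions therefore form finite-dimensional spaces of analytic sections.

Now let $(\tilde g,\tilde\om)$ be a second Killing gauge, with $\tilde g=e^{2u}g$ and Killing field $\tilde K=e^{-2u}\tilde\om^\sharp$. By the above, $u$ and $\tilde\om$ are analytic. Put
$$
\Up=du,\qquad N=|\Up|^2,\qquad x=|\om|^2,\qquad \tilde x=|\tilde\om|^2,
$$
with all norms taken in $g$. Comparing \eqref{lambda} for the two metrics by means of \eqref{curv}, we get
\begin{equation}\label{hess}
\na\Up=\Up^2-\om^2+\tilde\om^2+rg,\qquad
r=k-\tilde ke^{2u}+\tfrac12\beta(x-\tilde x)-\tfrac12N .
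\end{equation}

\subsection{An observation about closed differences}

\begin{lemma}\label{closed}
Let $D$ and $D+\gamma$ be Einstein--Weyl connections with $d\gamma=0$. Then $D$ is closed on the set where $\gamma\neq0$.
\end{lemma}

\begin{proof}
Locally $\gamma=-d\log\si$. By \eqref{curv}, $D\gamma-\gamma^2$ is a multiple of $g$, so $D\xi$ is a multiple of $g$ for $\xi=d\si$. Since $\Rho^D+\frac12F$ is a multiple of $g$ too, the Ricci identity for $\xi$ reads
$$
2W_{ab}{}^c{}_d\xi_c=\xi_aF_{bd}-\xi_bF_{ad}-2F_{ab}\xi_d+g_{bd}\rho_a-g_{ad}\rho_b
$$
for some 1-form $\rho$. Put $e_a=F_{ab}\xi^b$. The trace over $b,d$ gives $(n-1)\rho=3e$. Contraction with $\xi^d$ removes the Weyl tensor and leaves
$$
2|\xi|^2F_{ab}=\tfrac{n-4}{n-1}(\xi_ae_b-\xi_be_a).
$$
Contracting with $\xi^b$, we find $(n-2)|\xi|^2e=0$. Hence $e=0$ and $F=0$ wherever $\xi\neq0$.
\end{proof}

\section{Conformal symmetries of Killing gauges}\label{symm}

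In this section $(g,\om)$ is a Killing gauge and $\om$ is not closed. By analyticity, $d\om\neq0$ on an open dense set.

\begin{theorem}\label{invariance}
Let $X$ be a conformal Killing field on a connected open subset of $M$. Then $\mathcal L_X\om=0$, and $\mathcal L_Xg$ is a constant multiple of $g$.
\end{theorem}

\begin{proof}
Let $U$ be a connected analytic coordinate domain, relatively compact in the domain of $X$. Consider the complex-valued pairs $(\tau,L)$ on $U$ in which $\tau$ solves \eqref{third} and $L$ solves the conformal Killing equation. They form a finite-dimensional vector space, on which \eqref{quadr} is a system of quadratic equations. Let $\mathcal Z$ be the set of its solutions with $\tau\not\equiv0$. This is a quasi-affine variety over $\C$. Each of its points gives a solution \eqref{alpha} of \eqref{EW} on an open dense subset of $U$.

We claim that $d\alpha$ is the same for all points of an irreducible component of $\mathcal Z$. Any two points of the component lie on an irreducible curve, so it suffices to treat such a curve. Let $\mathcal C$ be its smooth projective model. Let $\K$ be an algebraic closure of the field of fractions of the complex-valued analytic functions on $U$. By \eqref{alpha}, the components $\alpha_a$ lie in the function field $\K(\mathcal C)$. The coordinate derivatives $\partial_a$ extend uniquely to commuting derivations of $\K(\mathcal C)$ that annihilate $\C(\mathcal C)$. These preserve the local ring $\mathcal O_p$ of every point $p\in\mathcal C(\K)$, and \eqref{EW} holds for $\alpha$ in $\K(\mathcal C)$.

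Suppose that $\alpha$ has a pole of order $j\geq1$ at $p$. Choose $v\in\C(\mathcal C)$ such that $\varepsilon=v-v(p)$ is a local parameter at $p$. Then $\xi_a:=-\partial_a\varepsilon$ lies in $\K$. Write $\alpha=\varepsilon^{-j}\varphi$ with $\varphi_a\in\mathcal O_p$ and $\varphi(p)\neq0$. By \eqref{EW}, the tensor
$$
\bigl(j\,\varepsilon^{-j-1}\xi\varphi-\varepsilon^{-2j}\varphi^2\bigr)_0
$$
has a pole of order at most $j$. In view of \eqref{zerodiv}, this forces $j=1$ and $\varphi(p)=\xi$. Therefore
$$
\alpha_a+\varepsilon^{-1}\partial_a\varepsilon\in\mathcal O_p .
$$
The form $\varepsilon^{-1}\partial_a\varepsilon$ is closed, so $d\alpha$ is regular at $p$. It is also regular wherever $\alpha$ is. Its components thus have no poles on the projective curve and lie in $\K$. That is, they do not depend on the point of the curve. This proves the claim, and so $d\alpha$ takes only finitely many values on $\mathcal Z$.

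Let $\Phi_t$ be the flow of $X$. For small $t$, the Killing gauges $(\Phi_t^*g,\pm\Phi_t^*\om)$ on $U$ give points $(\tau_t,\pm L_t)\in\mathcal Z$. The corresponding forms
$$
\alpha^\pm_t=\pm\Phi_t^*\om-\tfrac12d\log\tau_t
$$
depend smoothly on $t$. Hence $d\alpha_t^\pm=\pm d\om$, and Lemma \ref{closed} gives $\alpha_t^\pm=\pm\om$. Thus $\tau_t$ is constant on $U$ and $\Phi_t^*\om=\om$.
\end{proof}

\begin{corollary}\label{oneEinstein}
On a connected open subset of $M$, any two Einstein metrics in $[g]$ differ by a constant factor.
\end{corollary}

\begin{proof}
Assume the contrary. By Brinkmann's theorem \cite{Br}, on some open set $[g]$ then contains a product $dt^2+h$, where $h$ has dimension $n-1$ and $\Ric_h=(n-2)\lambda h$ with $\lambda$ constant. By Theorem \ref{invariance}, $\partial_t$ preserves the connection $\na+\om$. So its Lee form with respect to the product is $\alpha+p\,dt$, where $\alpha$ and $p$ live on the factor carrying $h$. For the rest of this proof, indices and derivatives refer to $h$. Equation \eqref{EW} becomes
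$$
dp=2p\,\alpha,\qquad \na_a\alpha_b=\alpha_a\alpha_b+(\lambda-p^2)h_{ab}+\varphi_{ab},\qquad\varphi=\tfrac12d\alpha .
$$
On a connected set, $p$ vanishes either nowhere or identically.

If $p\neq0$, put $\si=|p|^{-1/2}$. Then $\alpha=-d\log\si$ and $\na d\si=fh$ with $f=\si^{-3}-\lambda\si$. The contracted Ricci identity gives $df=-\lambda\,d\si$. So $p$ is constant and $\alpha=0$.

If $p=0$, the identity $\na^a\na_b\alpha_a-\na_b\na^a\alpha_a=(n-2)\lambda\alpha_b$ reduces to $\na^a\varphi_{ba}=3\varphi_{ba}\alpha^a$. Taking the divergence once more gives $0=3\varphi_{ba}\varphi^{ba}$.

In both cases the Lee form is closed on an open set, a contradiction.
\end{proof}

\begin{proposition}\label{commute}
For every other Killing gauge $(e^{2u}g,\tilde\om)$ we have $Ku=\tilde Ku=0$ and $[K,\tilde K]=0$.
\end{proposition}

\begin{proof}
Put $b=Ku$ and $\tilde b=\tilde Ku$, so that $\mathcal L_K\tilde g=2b\tilde g$ and $\mathcal L_{\tilde K}g=-2\tilde bg$.

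Assume first that $\tilde\om$ is not closed. Theorem \ref{invariance} applies to both gauges. So $b$ and $\tilde b$ are constant, $[\tilde K,K]=2\tilde bK$ and $[K,\tilde K]=-2b\tilde K$. Hence $\tilde bK=b\tilde K$. If $K$ and $\tilde K$ are linearly independent over $\R$, this gives $b=\tilde b=0$. If they are proportional, each is Killing for both metrics and the conclusion is the same.

Now let $\tilde\om$ be closed. The connections $\tilde\na\pm\tilde\om$ come locally from Einstein metrics, so $\tilde\om=0$ by Corollary \ref{oneEinstein}. The same corollary, applied to the pullbacks of $\tilde g$ by the flow of $K$, shows that $b$ is constant. Suppose $b\neq0$. As $\mathcal L_K\Up=0$, we have $KN=0$, and $Kr=0$ by the first equation in \eqref{hess}. The second equation then gives $\tilde k=0$. Contracting the first equation with $\Up$, we get $\frac12dN=(N+r)\Up-b\om$. Evaluation on $K$ shows $N+r=x$, that is, $k+\frac12N=(1-\frac12\beta)x$. Hence
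\begin{equation}\label{homothety}
\bigl(1-\tfrac12\beta\bigr)dx=x\Up-b\om .
\end{equation}
On the other hand, $[K,\Up^\sharp]=0$ and \eqref{hess} give
$$
dx(\Up^\sharp)=2(\na\Up)(K,K)=2(b^2-x^2+rx)=-2(Nx-b^2).
$$
Evaluating \eqref{homothety} on $\Up^\sharp$, we obtain $(3-\beta)(Nx-b^2)=0$. Since $\beta\leq\frac32$, we have equality in the Cauchy--Schwarz inequality, so $x\Up=b\om$. By \eqref{homothety}, $x$ is constant. Then $\om$ is closed, a contradiction.
\end{proof}

\section{Conformally related Killing gauges}\label{pairs}

Sections \ref{normal} and \ref{classif} derive the list in Theorem \ref{local} from its assumptions. Section \ref{realize} proves the converse.

\subsection{A normal form}\label{normal}
Let $K_i$ be a basis of the real span of $K$ and $\tilde K$. It has one or two elements. Linearly independent Killing fields cannot be pointwise proportional on an open set, by \eqref{zerodiv}. So on an open dense set the $K_i$ are pointwise independent and $\Up\neq0$. Near a point of this set, choose a small connected piece $\Sigma$ of a level set of $u$. We work on a flow box over $\Sigma$ of the vector field
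$$
T=e^{-u}\Up^\sharp .
$$
For two Einstein metrics, $T$ is up to sign the conformal Killing field obtained by pairing their scales, see e.g.\ \cite{SG}. In our case it is conformal modulo the directions $K_i$.

By Proposition \ref{commute}, the fields $T$ and $K_i$ commute, and $\Up$ is orthogonal to $\om$ and $\tilde\om$. Thus \eqref{hess} gives $dN=2(N+r)\Up$. It follows that $N$ and $r$ are functions of $u$, and hence so is $x-\tilde x$. Put
$$
\hat g=e^{2u}N^{-1}g,\qquad g=\si^{-2}\hat g,\qquad\tilde g=\tilde\si^{-2}\hat g ,
$$
with $\si,\tilde\si>0$. Then $T=\partial_t$ is a unit field for $\hat g$, and $\hat g=dt^2+h_t$ with metrics $h_t$ on $\Sigma$. A dot denotes $\partial_t$ and a prime denotes $\partial_u$. We have $\dot u=e^{-u}N$, so
\begin{equation}\label{wronski}
\si=e^u\tilde\si,\qquad\si\tilde\si\dot u=1 .
\end{equation}
By \eqref{hess}, the Lie derivative of $\hat g$ along $\Up^\sharp=N\partial_u$ restricts to $2\si^2(\tilde\om^2-\om^2)$ on the level sets. Equivalently,
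$$
(h_t^{-1})'=2e^{-2u}K\otimes K-2e^{2u}\tilde K\otimes\tilde K .
$$
So the orthogonal complement of the $K_i$ in $T\Sigma$ and the metric on it do not depend on $t$. We obtain
\begin{equation}\label{nf}
\hat g=dt^2+h+\Ga_{ij}\eta^i\eta^j,\qquad
G:=\Ga^{-1}=G_0-e^{-2u}K\otimes K-e^{2u}\tilde K\otimes\tilde K .
\end{equation}
Here $h$ is a metric on the local quotient $\bar\Sigma$ of $\Sigma$ by the $K_i$, and $G_0$ is a matrix function on $\bar\Sigma$. The connection forms $\eta^i$ satisfy $\eta^i(K_j)=\delta^i_j$ and $d\eta^i=2\Om^i$ with 2-forms $\Om^i$ on $\bar\Sigma$. For $B=\det G$ we get
\begin{equation}\label{B}
B'/B=\tr(\Ga G')=2(x-\tilde x)/N,\quad\text{a function of $u$ only.}
\end{equation}

From now on, curvature, Hessians and $\flat$ refer to $\hat g$ unless indicated otherwise. The Einstein--Weyl equation for $(g,\om)$ is
\begin{equation}\label{EWhat}
\Ric+(n-2)\bigl(\si^{-1}\na d\si+\si^{-4}(K^\flat)^2\bigr)=\La\hat g
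\end{equation}
for some function $\La$. An equation of the same form holds for $\tilde\si$ and $\tilde K$. Put $\bar g=dt^2+h$. For a horizontal vector $X$ and the matrix $\Ric_V=(\Ric(K_i,K_j))$, the formulas for Riemannian submersions \cite[Chapter 9]{Besse} give
\begin{align}
\Ric(X,X)&=\Ric_{\bar g}(X,X)-2\Ga_{ij}\langle\iota_X\Om^i,\iota_X\Om^j\rangle+\tfrac12(\bar\na d\log B)(X,X)-\tfrac14\tr\bigl((\Ga\,\partial_XG)^2\bigr),\label{RicH}\\
G\Ric_VG&=\tfrac12\bar\Delta G-\tfrac14\langle d\log B,dG\rangle-\tfrac12\sum_e(\partial_eG)\,\Ga\,(\partial_eG)+\bigl(\langle\Om^i,\Om^j\rangle\bigr).\label{RicV}
\end{align}
Here $e$ runs through a $\bar g$-orthonormal frame, $\bar\Delta=\tr\bar\na d$, and $\langle\Om^i,\Om^j\rangle=\Om^i_{ab}\Om^{j\,ab}$.

\subsection{The classification}\label{classif}
We treat the two possible numbers of Killing fields separately.

\vspace{1ex}

\underline{I.\ Proportional Killing fields.}
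Write $K=aK_1$ and $\tilde K=\tilde aK_1$, where $a\neq0$. By \eqref{B}, $G_0$ is constant, so $Q:=\Ga_{11}$ depends only on $t$. Define $z$ by $dz=\sqrt Q\,dt$, and $\kappa\geq0$ by $|\Om^1|^2=(n-2)\kappa^2$. Evaluate \eqref{EWhat} on $\partial_t$ and on the unit vertical vector, and take its trace over $h$. This gives
\begin{align*}
\La&=-\tfrac12Q_{zz}+(n-2)\si^{-1}\bigl(Q\si_{zz}+\tfrac12Q_z\si_z\bigr),\\
\La&=-\tfrac12Q_{zz}+(n-2)\bigl(\kappa^2Q+\tfrac12\si^{-1}Q_z\si_z+a^2\si^{-4}Q\bigr),\\
\La&=\tfrac1{n-2}\Sc_h-2\kappa^2Q .
\end{align*}
Hence $\kappa$ and the scalar curvature $\Sc_h$ are constant. Using also the equations for $\tilde\si$, we get
\begin{gather}
\si_{zz}=\kappa^2\si+a^2\si^{-3},\qquad\tilde\si_{zz}=\kappa^2\tilde\si+\tilde a^2\tilde\si^{-3},\label{ermakov}\\
-\tfrac12Q_{zz}+(n-2)\si^{-1}\bigl(Q\si_{zz}+\tfrac12Q_z\si_z\bigr)+2\kappa^2Q=\tfrac1{n-2}\Sc_h .\label{Qode}
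\end{gather}
Put $\tau=\si^2$ and $\tilde\tau=\tilde\si^2$. These are not proportional, and \eqref{wronski} becomes
\begin{equation}\label{Qw}
Q=4\tau\tilde\tau/w^2,\qquad w=\tau_z\tilde\tau-\tau\tilde\tau_z .
\end{equation}

The solutions of the Ermakov--Pinney equation \eqref{ermakov} are classical \cite{Pi}. If $\kappa=0$, then $\tau$ is a quadratic polynomial in $z$ with discriminant $-4a^2$. If $\kappa>0$, then
$$
\tau=c_+\zeta+c_0+c_-\zeta^{-1},\qquad\zeta=e^{2\kappa z},\qquad\kappa^2(4c_+c_--c_0^2)=a^2 .
$$
The same holds for $\tilde\tau$ with $\tilde a$. In the variable $z$, respectively $\zeta$, the function $\tau$ has two simple non-real conjugate zeros. Neither is a zero of $\tilde\tau$, since otherwise $\tilde\tau$ would be a multiple of $\tau$.

By \eqref{Qw}, $Q$ extends meromorphically to all $z\in\C$. In fact \emph{$Q$ has no poles}. At a zero of $\tau$ we have $w=\tau_z\tilde\tau\neq0$, and every other point is a regular point of the linear equation \eqref{Qode}. We draw the consequences.

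If $\tilde a\neq0$, the zeros of $\tilde\tau$ are simple as well, so $w$ has no zeros for $z\in\C$. The ratio $\tau/\tilde\tau$ is a rational map of degree two in $z$, respectively $\zeta$. It has two distinct critical points on the Riemann sphere. For $\kappa=0$ one of them would be a zero of $w$. So $\kappa>0$, the critical points are $\zeta=0,\infty$, and $w$ is a nonzero constant. Since
$$
w/2\kappa=(c_+\tilde c_0-\tilde c_+c_0)\zeta+2(c_+\tilde c_--\tilde c_+c_-)+(c_0\tilde c_--\tilde c_0c_-)\zeta^{-1},
$$
we get $c_0=\tilde c_0=0$. Moreover $Q$ is a constant multiple of $\tau\tilde\tau$.

If $\tilde a=0$, then $\tilde\si$ solves a linear equation and $Q=4\tau/\ell^2$ with $\ell=\tau_z\tilde\si-2\tau\tilde\si_z$. So $\ell$ has no complex zeros. For $\kappa=0$ it is a polynomial, hence constant. Then $\om=aQ\tau^{-1}\eta^1$ is a constant multiple of the closed form $\eta^1$, which is excluded. So $\kappa>0$. Now $\ell$ is a linear combination of $e^{\pm\kappa z}$, hence a multiple of one of them. After reversing $z$ if necessary, $Q$ is a constant multiple of $\tau e^{-2\kappa z}$.

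In both cases $Q>0$ for all real $z$. As $z\to-\infty$, the leading terms are
\begin{equation}\label{growth}
Q\sim C_1e^{-4\kappa z},\qquad\si\sim C_2e^{-\kappa z},\qquad C_1,C_2>0 .
\end{equation}
The leading term of \eqref{Qode} gives $-8+3(n-2)+2=0$, that is, $n=4$. So $h$ is a surface metric of constant curvature and $\Om^1$ is $\kappa$ times an area form. By rescaling $K_1$ and $\hat g$ we arrange $\kappa=1$ and normalize the constant factor in $Q$. After a translation of $z$, and possibly a reflection when $\tilde a\neq0$, the functions $\tau$ and $Q$ are those of (a) for $\tilde a=0$ and those of (b) for $\tilde a\neq0$, up to a constant factor in $\tau$. In the first case, the condition that $\ell$ is a multiple of $e^z$ makes $\tilde\si$ a multiple of $e^{-z}+ce^z$. Finally, \eqref{Qode} gives the stated values of $K_h=\frac12\Sc_h$.

\vspace{1ex}

\underline{II.\ Independent Killing fields.}
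Take $K_1=K$ and $K_2=\tilde K$. Then $\dim\bar\Sigma=n-3$ and $G=G_0-E$ with $E=\diag(e^{-2u},e^{2u})$. Thus
$$
B=\det G_0+1-G_0^{11}e^{2u}-G_0^{22}e^{-2u},\qquad G_0^{11},G_0^{22}>0 .
$$
By \eqref{B}, the three coefficients have constant ratios. After multiplying $\tilde g$ by a constant, we may assume $G_0^{11}=G_0^{22}=:A$. With $q=G_0^{12}$ we then have
\begin{equation}\label{AY}
B=2AY,\qquad Y=c-\cosh2u,\qquad q^2=A^2-2cA+1
\end{equation}
for a constant $c$. Since $G$ is positive definite, $c>1$ and $A>1$. Put $s=\sqrt{c^2-1}$ and $Z=\dot u^2$, a function of $u$. By \eqref{wronski}, $\si^{-4}=e^{-2u}Z$.

We now write out \eqref{EWhat}. For $2\times2$ matrices, $V\Ga V=\tr(\Ga V)V-B^{-1}(\det V)G$. Further, $G''=-4E$ and $\det G'=-4$. The terms of \eqref{EWhat} containing $\si$ contribute $(n-2)(\frac12ZE+\frac18Z'G')$ to the vertical part with raised indices. So \eqref{RicV} gives
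\begin{equation}\label{vert}
\tfrac{n-6}2ZE+\Psi G'+\Theta=\mu G,\qquad
\Psi=\tfrac n8Z'-\tfrac34Z\frac{B'}B,\qquad\mu=\La+\frac{2Z-\nu}B .
\end{equation}
Here
$$
\Theta=\bigl(\langle\Om^i,\Om^j\rangle\bigr)+\tfrac12\Delta_hG_0-\tfrac34\langle d\log A,dG_0\rangle,\qquad\nu=\tfrac12\sum_e\det(\partial_eG_0)
$$
do not depend on $u$. With $p_1=Ae^{2u}-1$ and $p_2=Ae^{-2u}-1$, the entries of \eqref{vert} are
\begin{equation}\label{entries}
\tfrac{n-6}2Z+2\Psi+\Theta^{11}e^{2u}=\mu p_1,\qquad
\tfrac{n-6}2Z-2\Psi+\Theta^{22}e^{-2u}=\mu p_2,\qquad\Theta^{12}=\mu q .
\end{equation}
Put $l=B'/B$ and $m=Z'/Z$. By \eqref{RicH}, the component of \eqref{EWhat} along $\partial_t$ is
\begin{equation}\label{tt}
\La=Z\Bigl[\tfrac12l'+\tfrac14l(m-l)-\frac2B+(n-2)\bigl(\tfrac14-\tfrac14m'-\tfrac1{16}m^2\bigr)\Bigr].
\end{equation}
If $Z=CY$ for a constant $C>0$, then $m=l$, $Yl'=4c-4s^2/Y$ and $Yl^2=4s^2/Y-8c+4Y$. In this case \eqref{tt} becomes
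\begin{equation}\label{ttspecial}
\La=C\Bigl(\frac{(6-n)c}2-\frac1A+\frac{(3n-14)s^2}{4Y}\Bigr).
\end{equation}
Note that this is never independent of $u$.

\vspace{1ex}

\emph{The function $q$ does not vanish on an open set.} Suppose it does. Then $A$ is constant, $\nu=0$ and $B=p_1p_2$. The function $S=p_1+p_2$ satisfies $B+S=A^2-1>0$. All complex zeros of $B$ and of $S$ are simple.

We first show $\Theta^{11}=\Theta^{22}=0$. For $n=3$ this is clear. For $n\geq4$, the trace of \eqref{EWhat} over $h$ and the sum of the first two equations in \eqref{entries} read
\begin{equation}\label{traces}
\begin{split}
(n-3)\La&=\Sc_h-2\Theta^{11}e^{2u}/p_1-2\Theta^{22}e^{-2u}/p_2,\\
Z\,(n-6-2S/B)&=\La S-\Theta^{11}e^{2u}-\Theta^{22}e^{-2u}.
\end{split}
\end{equation}
So $Z$ is rational in $e^{2u}$. At a zero of $p_1$ it is regular, with value $\Theta^{11}e^{2u}p_2/(n-3)$. The function $\mu p_1=\La p_1+2Z/p_2$ is regular there too. By \eqref{entries} so is $\Psi$, which forces $Z$ to vanish at this point. Hence $\Theta^{11}=0$, and $\Theta^{22}=0$ follows in the same way.

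Since $S'=2(p_1-p_2)$, elimination of $\mu$ from \eqref{entries} now gives
\begin{equation}\label{ZBS}
\mu S=(n-6)Z,\qquad nZ'/Z=6B'/B+(n-6)S'/S .
\end{equation}
Let $n\geq4$. By \eqref{traces}, $\La$ is independent of $u$ and $Z=\La SB/((n-6)B-2S)$. So $Z$ has simple zeros at the zeros of $B$, and the residues in \eqref{ZBS} give $n=6$. Then $Z$ is a constant multiple of $Y$, and \eqref{ttspecial} contradicts $\La'=0$.

Let $n=3$. By \eqref{ZBS}, $Z$ is a constant multiple of $B^2/S$. At a complex zero $u_0$ of $S$, the function $\La=\mu-2Z/B$ has a pole of order two. But the bracket in \eqref{tt} has leading term $-\frac5{16}(u-u_0)^{-2}$, so \eqref{tt} gives a pole of order three. This is again a contradiction.

\vspace{1ex}

\emph{The case $q\neq0$.} By \eqref{entries}, $\mu$ is independent of $u$. So the first two equations there have the form
$$
\tfrac{n-6}2Z+2\Psi=m_1e^{2u}-\mu,\qquad\tfrac{n-6}2Z-2\Psi=m_2e^{-2u}-\mu
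$$
with $m_1,m_2$ independent of $u$. Comparing the derivative of their sum with their difference, we get $(n-6)Z'=8\Psi$. This means $Z'/Z=B'/B$. Hence
\begin{equation}\label{ZY}
Z=CY,\qquad C>0,
\end{equation}
and \eqref{ttspecial} holds. For $n=3$ we have $\nu=0$, so $\La=\mu-2Z/B$ would be independent of $u$. Thus $n\geq4$.

Let $X$ be an $h$-unit vector on $\bar\Sigma$. By \eqref{AY}, $\det(\partial_XG)=-s^2q^{-2}(XA)^2$. Write $\Ga=G^*/B$, where $G^*$ is the adjugate of $G$. Then \eqref{RicH} gives
\begin{equation}\label{hh}
\La=\Ric_h(X,X)+\tfrac12(\na^hd\log A)(X,X)-\frac{(XA)^2}{4A^2}
-\frac1{AY}\Bigl(G^*_{ij}\langle\iota_X\Om^i,\iota_X\Om^j\rangle+\frac{s^2(XA)^2}{4q^2}\Bigr).
\end{equation}
The right-hand sides of \eqref{ttspecial} and \eqref{hh} are rational in $e^{2u}$, so they agree for all $u$. Multiply both by $Y$ and evaluate at an endpoint of the real interval $\{Y>0\}$. On this interval $\det G>0$, so $G$ stays positive definite, and $G^*$ is positive semidefinite at the endpoint. We obtain $3n-14\leq0$. Hence $n=4$.

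Now $\bar\Sigma$ is a curve, so $\Om^i=0$, and locally $\eta^1=d\phi$ and $\eta^2=d\psi$. The same evaluation gives $h=dA^2/(2CAq^2)$. Since $q^2=(A-c)^2-s^2$ and $A>1>c-s$, we can write $A=c+s\cosh\theta$ and $q=s\sinh\theta$. Then $h=d\theta^2/(2CA)$. The constant $C$ is removed by rescaling $\hat g$, $\phi$ and $\psi$. This is case (c).

\subsection{Realization in dimension 4}\label{realize}
We check that the listed metrics are Killing gauges.

In (a) and (b), the form $d\eta$ is parallel for $h$. So $\Ric$ is diagonal with respect to the splitting \eqref{nf} and is a multiple of $h$ on the surface factor. Thus \eqref{EWhat} is equivalent to \eqref{Qode} together with the first equation in \eqref{ermakov}, where $n=4$ and $\kappa=1$. The same applies to $\tilde\si$. Substitution shows that these equations hold with
$$
a=\sqrt{1-c^2},\ \tilde a=0\quad\text{in (a)},\qquad\qquad a=\tilde a=1\quad\text{in (b)}.
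$$
For example, in (b) the left-hand side of \eqref{Qode} equals $2\tau\tilde\tau-\frac12\tau_z\tilde\tau_z=2\cosh2c$ for both $\si$ and $\tilde\si$. The Lee forms are $\om=ae^{-2z}\eta$, $\tilde\om=0$ in (a), and $\om=\tilde\tau\eta$, $\tilde\om=\tau\eta$ in (b). The nonzero ones are not closed.

In (c), take $K=\partial_\phi$ and $\tilde K=\partial_\psi$. We have $Z=Y$, and the arc length $y$ of $h$ satisfies $A_y^2=2Aq^2$. Both \eqref{ttspecial} and \eqref{hh} give $\La=c-1/A-s^2/(2Y)$. Further,
$$
\Psi=\tfrac12\sinh2u,\qquad\Theta=cG_0-I,\qquad\nu=-s^2A,\qquad\mu=c,
$$
and \eqref{vert} follows. By \eqref{RicH} and $\partial_y\dot G=0$, we have
$$
\Ric(\partial_t,\partial_y)=\tfrac12\partial_t\partial_y\log B-\tfrac14\tr(\Ga\dot G\,\Ga\,\partial_yG)=\tfrac34\partial_t\partial_y\log B=0 .
$$
The remaining mixed components vanish because $(\phi,\psi)\mapsto(-\phi,-\psi)$ is an isometry. So \eqref{EWhat} holds. The form $\om$ is not closed, since it is invariant under $\partial_\psi$ and $\om(\partial_\psi)=-e^{-u}q/(2A\sqrt Y)$ is not constant. The isometry $(u,\phi,\psi)\mapsto(-u,\psi,\phi)$ of $\hat g$ gives the same conclusions for $\tilde g$.

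In (b) and (c), the four connections $\na\pm\om$ and $\tilde\na\pm\tilde\om$ are distinct, because $du\neq0$ is orthogonal to $\om$ and $\tilde\om$. This completes the proof of Theorem \ref{local}.\qed

\subsection{Compact manifolds}\label{compact}

\begin{proof}[Proof of Theorem \ref{main}]
Take a second Einstein--Weyl connection, with Gauduchon metric $\tilde g=e^{2u}g$ and Lee form $\tilde\om$. By Tod's theorem, applied on the orientation cover if necessary, $(g,\om)$ and $(\tilde g,\tilde\om)$ are Killing gauges. We show that $u$ is constant.

Suppose first that one of the Lee forms, say $\om$, is not closed, and that $u$ is not constant. As $M$ is compact, the field $T=\partial_t$ is complete. Its flow preserves the $K_i$ and the set $\{\Up\neq0\}$. So the computations of Sections \ref{normal} and \ref{classif} hold on a flow box $\R\times\Sigma$, on which $t$ takes all real values. In Case I, however, $t=\pm\int dz/\sqrt Q$ is bounded on one side by \eqref{growth}. In Case II, $t=\int du/\sqrt{CY}$ by \eqref{ZY}. This is bounded, since $\{Y>0\}$ is a bounded interval whose endpoints are simple zeros of $Y$. Both cases are contradictory.

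Now let both Lee forms be closed. If both vanish, then $g$ and $\tilde g$ are Einstein and $u$ is constant by Obata's theorem. Otherwise we may assume $\om\neq0$. Being closed and Killing, $\om$ is parallel, and so $\Ric_g=(n-2)(|\om|^2g-\om^2)$. Thus $g$ has positive scalar curvature, and $b_1(M)=1$ by Bochner's argument. An Einstein metric in $[g]$ would have positive Ricci curvature and force $b_1(M)=0$. Hence $\tilde\om$ is nonzero, and it is parallel for $\tilde g$.

The functional $\gamma\mapsto\int_M|\gamma|^n$ on 1-forms is conformally invariant and strictly convex. A form which is parallel for some metric in $[g]$ is a critical point of this functional in its cohomology class, hence the unique minimizer. As $b_1(M)=1$, it follows that $\tilde\om$ is a constant multiple of $\om$. So $\om$ has constant length in both metrics, and $u$ is constant.

We may therefore take $\tilde g=g$. Then \eqref{EW} gives $\bigl((\om-\tilde\om)(\om+\tilde\om)\bigr)_0=0$. By \eqref{zerodiv} and analyticity, $\tilde\om=\om$ or $\tilde\om=-\om$ on all of $M$.

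Finally, a conformal diffeomorphism $f$ pulls $\na+\om$ back to an Einstein--Weyl connection with Gauduchon metric $f^*g$. So $f^*g$ is a constant multiple of $g$ and $f^*\om=\pm\om$. The constant is $1$ because the volumes agree.
\end{proof}

\section{Final comments and open questions}

In the non-closed case, compactness is used twice. It provides the Killing gauges, and it makes the field $T$ complete. The second use is needed only for $n=4$.

On a noncompact manifold an Einstein--Weyl connection need not have a Killing gauge, and Theorem \ref{local} says nothing about such connections. In dimension four they can coexist with an Einstein metric, as in the examples without continuous symmetries in \cite{Ca}. We do not know whether this can happen for $n\geq5$. More precisely, if two distinct Einstein--Weyl connections in dimension $n\geq5$ are not both closed, are they locally of the form $\na\pm\om$ for a single Killing gauge? In dimension four, can a conformal class carry more than four non-closed Einstein--Weyl connections?

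\end{document}
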